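\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Small eigenvalues near the threshold]
{Small eigenvalues of geometrically finite manifolds near the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of small eigenvalues of a geometrically finite manifold at distance at least $\ve$ from the threshold grows at most polynomially in $1/\ve$. For Schr\"odinger operators on functions in dimension at least four, we determine the optimal exponent. For the Laplacian, polynomial growth occurs in these dimensions under arbitrarily strong pinching. In dimension three, strong pinching gives a volume bound for all small eigenvalues.
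\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Riemannian manifold may have spectrum below the bottom of the spectrum of its universal covering space. For hyperbolic surfaces of finite area, this part of the spectrum consists of the classical small eigenvalues, and their number is controlled by the area. For geometrically finite manifolds of variable curvature, a volume bound is known at any fixed distance from the threshold. We study what happens when this distance tends to zero.

Let $M=\Gamma\backslash H$ be geometrically finite, of dimension $m\ge3$ and with sectional curvature $-1\le K\le-a^2$, where $0<a\le1$ and $H$ is simply connected. The unit neighborhood $U_1(C)$ of the convex core $C$ then has finite volume \cite{Bo}. Write $\lambda_0$ for the bottom of the spectrum of the Laplacian $\Delta\ge0$ of $H$, and $N(\lambda)$ for the rank of the spectral projection of the Laplacian of $M$ associated to $(-\infty,\lambda]$. We assume that $\Gamma$ is not virtually nilpotent, since otherwise there is no spectrum below $\lambda_0$. Ballmann and Polymerakis \cite[Theorem A]{BP1} proved that
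\[
 N(\lambda_0-\ve)\le c(m,a,\ve)\vol U_1(C),
\]
and their proof gives a constant which grows like $\exp(c/\sqrt\ve)$. To state our estimate, set
\[
 \kappa(a,s)=\frac{m-2}{2a}\cdot\frac{(2s-3a)_+}{2s-a}
 \quad\text{and}\quad
 s_a=\frac{m-1}2\Big(1+\sqrt{1-a^2}\Big).
\]

\begin{theo}\label{A}
For any $\kappa>\kappa(a,s_a)$ and $0<\ve\le1$,
\[
 N(\lambda_0-\ve)\le c(m,a,\kappa)\,\ve^{-\kappa}\vol U_1(C).
\]
If $m=3$ and $a>12/13$, then $N(\lambda_0)\le c(a)\vol U_1(C)$.
\end{theo}

Earlier results suggest that the last estimate might always hold. A surface of finite type with $\chi<0$ has at most $-\chi$ eigenvalues in $[0,\lambda_0]$ \cite{BMM}. For locally symmetric $M$, the number of eigenvalues below $\lambda_0$ is finite, by Lax and Phillips \cite{LP} and Li \cite{Li}. The estimate of \cite{BP1} was preceded by those of Buser, Colbois, and Dodziuk \cite{BCD} in finite volume and of Hamenst\"adt \cite{Ha} in infinite volume. Further upper bounds in finite volume are obtained in the recent article \cite{BP2}. In general, however, even finiteness fails.

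\begin{theo}\label{B}
Let $m\ge4$, $0<a<1$, and $\kappa<\kappa(1,s_a)$. Then there is a convex cocompact $M$ with $-1\le K\le-a^2$ and
\[
 \limsup_{\ve\to0}\ve^\kappa N(\lambda_0-\ve)=\infty.
\]
For $m=3$ and $a<\sqrt3/2$, there is a convex cocompact $M$ with $-1\le K\le-a^2$ and infinitely many eigenvalues below $\lambda_0$.
\end{theo}

Thus, for $m\ge4$ and $a<1$, the infimum $\kappa^*$ of the exponents for which the estimate of Theorem \ref{A} holds is positive. Our two bounds for it give
\[
 \kappa^*=\frac{m-4}2+\frac{m-1}{m-2}\sqrt{1-a^2}+O(1-a)\quad\text{as $a\uparrow1$}.
\]

Now let $A=\Delta+V$ be a Schr\"odinger operator with smooth and bounded potential. In this context, $\lambda_0$ denotes the bottom of the spectrum of its lift $A_H$, and $N_A$ the counting function of $A$. There are always $s>(m-1)/2$ and $\Lambda\ge1$ with
\begin{equation}\label{hyp}\tag{$*$}
 \Lambda^{-1}\le s(s-m+1)-(V-\lambda_0)\le\Lambda.
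\end{equation}

\begin{theo}\label{C}
If \eqref{hyp} holds, then, for $0<\ve\le1$,
\[
 N_A(\lambda_0-\ve)\le c(m,a,s,\Lambda)\,\ve^{-\kappa(a,s)}\vol U_1(C).
\]
If moreover $2s\le3a$, then $N_A(\lambda_0)\le c(m,a,s,\Lambda)\vol U_1(C)$.
\end{theo}

In particular, the exponent $(m-2)/(2a)$ works for all bounded potentials. For $m\ge4$, it is optimal for every $a$. In constant curvature, the exponent of Theorem \ref{C} is even optimal for every $s$.

\begin{theo}\label{D}
Let $m\ge4$. In each of the following cases, there are a convex cocompact $M$ with $-1\le K\le-a^2$ and a smooth and bounded $V$ such that $\limsup_{\ve\to0}\ve^\kappa N_A(\lambda_0-\ve)=\infty$:
\begin{enumerate}
\item $a=1$, $s>(m-1)/2$, and $\kappa<\kappa(1,s)$; here $V$ can be chosen to satisfy \eqref{hyp} for this $s$ and some $\Lambda$;
\item $0<a\le1$ and $\kappa<(m-2)/(2a)$.
\end{enumerate}
\end{theo}

The proof of Theorem \ref{C} relies on positive solutions. For vector bundles, a simpler argument gives a larger exponent.

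\begin{theo}\label{E}
Let $E$ be a Riemannian vector bundle over $M$ with a metric connection, and let $A=\nabla^*\nabla+V$, where $V$ is smooth, symmetric, and bounded from below. If $V\ge\lambda_0-\Lambda$, then, for $0<\ve\le1$,
\[
 N_A(\lambda_0-\ve)\le c(m,a,\Lambda)\,\ve^{-(m-1)/(2a)}\rk(E)\vol U_1(C).
\]
\end{theo}

In contrast to \cite[Theorem B]{BP1}, the lift of $E$ need not be an associated bundle. An upper bound for $\lambda_0-\inf V$ also enters the proof there, through the choice of the radius $\rho_2$.

We do not determine $\kappa^*$ exactly, nor the optimal exponents for $m=3$ or for bundles. For the Laplacian, finiteness of $N(\lambda_0)$ remains undecided only when $m=3$ and $\sqrt3/2\le a\le12/13$.

\subsection*{Some remarks on the proofs}
From \cite{BP1} we take the localization to sets with amenable fundamental group, which are pulled back from the convex core. As in \cite{LP,Li}, we keep the remainder term in the ground state representation. The new point is that our partition of unity is adapted to the eigenfunctions. We arrange these into a vector-valued map in the radial isotropic position of Barthe \cite{Ba} and Forster \cite{Fo}, and construct cutoff functions by an extremal length argument. Directions of such maps are used for graphs in \cite{LOT}, and spectral embeddings are combined with extremal length for surfaces in \cite{GLN}. The examples rest on the principle that non-amenable coverings raise the bottom of the spectrum \cite{Br}, applied to many figure eights far out in $M$.

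\section{Preparations}

Put $n=m-1$. Up to the end of the proof of Theorem \ref{C}, we assume \eqref{hyp}, and the constants in $\lesssim$ depend only on $m,a,s,\Lambda$. For $u$ with values in $\R^k$, let
\[
 Q(u)=\int|\nabla u|^2+(V-\lambda_0)|u|^2.
\]

\subsection{Comparison geometry}\label{comp}
The nearest point projection onto a closed convex subset of $H$ is $1$-Lipschitz. It shrinks the length of curves at distance at least $t$ from the subset by the factor $1/\cosh(at)$ or more. In polar coordinates $(r,\xi)$ about a point of $H$, the metric lies between $dr^2+a^{-2}\sinh^2(ar)d\xi^2$ and $dr^2+\sinh^2(r)d\xi^2$. Hence balls of bounded radius in $H$ are uniformly bi-Lipschitz to Euclidean balls. On such balls we have uniform packing estimates and Poincar\'e inequalities, and a uniform Harnack inequality for $A-\lambda_0$.

\subsection{Positive solutions}\label{pos}
By a \emph{positive solution} we mean a function $h>0$ with $Ah=\lambda_0h$. Amenable Riemannian coverings preserve the bottom of the spectrum of Schr\"odinger operators \cite{BMP}. On a complete non-compact manifold, a non-negative Schr\"odinger operator annihilates a positive function \cite[Theorem 1]{FS}. Therefore each virtually nilpotent subgroup of $\Gamma$ leaves some positive solution on $H$ invariant.

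If $h$ is a positive solution on an open set which contains the support of $u\in H^1(M,\R^k)$, then
\begin{equation}\label{gs}
 \int h^2|\nabla(u/h)|^2\le Q(u).
\end{equation}
For compact support this is an equality, by integration by parts. The general case follows by cutting off and Fatou's lemma.

\begin{lem}\label{green}
Any positive solution $h$ on $H$ satisfies
\[
 \int_He^{-sd(z,y)}h(y)\,dy\lesssim h(z)\quad\text{for all $z\in H$}.
\]
\end{lem}

\begin{proof}
Let $G_T(t)$ be the radial Dirichlet Green function of $\Delta+s(s-n)$ on the ball of radius $T$ in the real hyperbolic space $H^m_\R$. It is positive since $s(n-s)<n^2/4$. By the differential equation, $\sinh^n(t)G_T'(t)$ is monotone. It is non-positive at both ends of $(0,T]$, so that $G_T'\le0$. For $G=G_T(d(z,\cdot))$, Laplacian comparison and \eqref{hyp} now give $(A-\lambda_0)G\le-G/\Lambda$ on $B_T(z)\setminus\{z\}$. In Green's formula for $G$ and $h$, the outer boundary term is non-negative and the pole contributes $-h(z)$. Hence $\int Gh\le\Lambda h(z)$. As $T\to\infty$, $G_T$ increases to the Green function on $H^m_\R$, which is $\gtrsim e^{-st}$.
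\end{proof}

\subsection{Radial isotropic position}
For $v\in\R^k$, let $\dir v=v/|v|$, with $\dir0=0$. The following is a variant of results in \cite{Ba,Fo}.

\begin{lem}\label{iso}
Let $(\ell_b)$ be finitely many linear forms on a real vector space $W$, with weights $w_b>0$. Suppose that $0<\dim W<\infty$ and $\sum w_b\le\dim W$. Then there are $k\ge1$ and a non-zero $F\in W^k$ such that
\[
 \sum_bw_b\la\dir\ell_b(F),\theta\ra^2\le|\theta|^2\quad\text{for all $\theta\in\R^k$}.
\]
\end{lem}

\begin{proof}
Call the total weight of the forms which do not vanish on a subspace the weight of that subspace. Replace $W$ by a minimal non-zero subspace whose weight $w$ is at most its dimension $k$, and discard the forms which vanish on it. Then each subspace of dimension $0<i<k$ has weight greater than $i$.

Fix a scalar product, and consider $\Psi(F)=\sum w_b\ln|\ell_b(F)|$ on the bases $F$ of $W$ of determinant $\pm1$. It is invariant under $O(k)$. So there is a minimizing sequence of the form $F=(t_1e_1,\dots,t_ke_k)$, where $t_1\ge\dots\ge t_k>0$, $\prod t_i=1$, and the orthonormal bases $(e_i)$ converge. If $i$ is the first index with $\ell_b(\lim e_i)\ne0$, then eventually $|\ell_b(F)|\ge ct_i$, with $c>0$. Let $\omega_i$ be the weight of the span of the first $i$ limit vectors. Summation by parts gives
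\[
 \Psi(F)\ge\sum_{i<k}(\omega_i-iw/k)\ln(t_i/t_{i+1})-\text{const}.
\]
The coefficients are positive, and hence $\Psi$ attains its minimum. At a minimum, variation by traceless symmetric matrices shows that the quadratic form in the assertion is a multiple of $|\theta|^2$. Its trace is $w\le k$.
\end{proof}

\section{On cutoff functions}

Let $\pi$ be the projection of $H$ onto the preimage $\tilde C$ of $C$. Fix $o\in\tilde C$ and a number $0<\rho=\rho(m)\le1/30$, to be specified in Section \ref{count}. Let $(r,\xi)$ be polar coordinates about $o$, and set
\[
 x=d(o,\pi(\cdot))/\rho,\qquad\Omega=\{x<3\}.
\]
Note that $\Omega$ is connected. We also set
\[
 \gamma=(s/a-3/2)_+,\qquad\beta=\frac\gamma{2(1+\gamma)},\qquad
 \kappa=\kappa(a,s)=\frac{(n-1)\beta}a.
\]
Let $0<\ve\le1$. If $\gamma=0$, we admit $\ve=0$ and read $\ve^0$ as $1$.

\begin{lem}\label{cone}
There are $t_0\ge100$ and $\alpha>0$, depending on $m$ and $a$, with the following properties.
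\begin{enumerate}
\item If $x(p)\le2$, $p'\in[o,p]$, and $r(p')\ge t_0$, then $B_{66}(p')\subseteq\Omega$.
\item If $x(p)=1$, $x(q)=2$, and $r(p),r(q)\ge t_0$, then $\angle_o(p,q)\ge\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x(p)\le2$, then $d(p,\tilde C)\ge r(p)-1$. Therefore $d(p',\tilde C)\ge r(p')-1$ for all $p'\in[o,p]$. By Section \ref{comp}, the image under $\pi$ of $[p',p]\cup B_{66}(p')$ has diameter $\lesssim e^{-ar(p')}$. Choose $t_0$ so that this diameter is at most $\rho/4$ for $r(p')\ge t_0$. Then (1) holds. In (2), the points of $[o,p]$ and $[o,q]$ with $r=t_0$ are at least $\rho/2$ apart, and hence $\sinh(t_0)\angle_o(p,q)\ge\rho/2$.
\end{proof}

\begin{prop}\label{cut}
Let $\eta>0$ be sufficiently small in terms of $m,a,s,\Lambda$. Then there are finitely many balls $B\subseteq\Omega$ with weights $w_B>0$, where
\[
 \sum w_B\le c(m,a,\eta)\,\ve^{-\kappa},
\]
such that the following holds. Let $h$ be a positive solution on $H$. Suppose that $u\in H^1(\Omega,\R^k)$ satisfies $\E=\int_\Omega h^2|\nabla(u/h)|^2<\infty$ and
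\begin{equation}\label{spread}
 \sum_Bw_B\Big\la\dir\int_Bu,\theta\Big\ra^2\le|\theta|^2\quad\text{for all $\theta\in\R^k$}.
\end{equation}
Then $\int_Bu=0$ for at least one $B$. Moreover, there is a locally Lipschitz function $\psi\colon H\to[0,1]$, equal to $1$ on $\{x\le1\}$ and to $0$ on $\{x\ge2\}$, with
\begin{equation}\label{cap}
 \int_\Omega|\nabla\psi|^2|u|^2\lesssim\eta^2\Big(\E+\ve\int_\Omega|u|^2\Big).
\end{equation}
\end{prop}

The proof occupies the rest of this section. Implied constants do not depend on $\eta$. Define $r_0\le R$ by
\[
 e^{-ar_0}=\eta^3,\qquad e^{-aR}=\eta^3\ve^\beta.
\]
We assume that $\eta\le\rho$ and $r_0\ge t_0$.

\subsection{The balls and their weights}
Let $X_0=\{x\le2\}\cap B_{r_0+1}(o)$. The balls of the first kind have radius $\eta$ and weight $2$, and their centers form a maximal $\eta$-separated subset of $X_0$. There are at most $c(m,a,\eta)$ of them. Condition \eqref{spread} forces $\int_Bu=0$ for each of them. The Poincar\'e and Harnack inequalities and bounded overlap then give
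\begin{equation}\label{near}
 \int_{X_0}|u|^2\lesssim\eta^2\E.
\end{equation}

Next fix a maximal $1$-separated subset of $H$, and let $Y$ be the set of its points $y$ with $B_3(y)\subseteq\Omega$. Let
\[
 Z=\{z\in Y\mid r_0-2\le r(z)\le R+1\}.
\]
The \emph{shadow} $S_z=\xi(B_{61}(z))$ of $z\in Z$ is a connected subset of the unit sphere $S^n$, of diameter $\delta_z\lesssim e^{-ar(z)}$. The balls of the second kind are the $B_1(z)$, $z\in Z$, with weights $\delta_z/\eta^2$.

To bound their total weight, consider the $z$ with $l\le r(z)<l+1$. The set $\xi(B_{62}(z))$ contains the $e^{-l-62}$-neighborhood of $S_z$. Since $S_z$ is connected, this neighborhood has measure $\gtrsim\delta_ze^{-(n-1)l}$. These sets have bounded overlap, because $\xi\in\xi(B_{62}(z))$ implies $d(z,\exp_o(l\xi))\le125$. Summing over $l\le R+1$ and using $n\ge2$, we obtain
\[
 \sum_{z\in Z}\delta_z\lesssim e^{(n-1)R}=\eta^{-3(n-1)/a}\ve^{-\kappa}.
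\]

\subsection{Discretization}
For $y\in Y$, define $g_y,\theta_y\in\R^k$ and $E_y,v_y\ge0$ by
\begin{gather*}
 g_y=\int_{B_1(y)}u\Big/\int_{B_1(y)}h,\qquad\theta_y=\dir g_y,\\
 E_y^2=\int_{B_3(y)}h^2|\nabla(u/h)|^2,\qquad v_y=h(y)|g_y|+E_y.
\end{gather*}
Then $\sum E_y^2\lesssim\E$ and $\sum v_y^2\lesssim\E+\int_\Omega|u|^2$. By Poincar\'e and Harnack, $\int_{B_3(y)}|u-hg_y|^2\lesssim E_y^2$. It follows that $\int_{B_3(y)}|u|^2\lesssim v_y^2$ and that, for $y,y'\in Y$ with $d(y,y')<2$,
\begin{equation}\label{step}
 h(y)|g_y-g_{y'}|\lesssim E_y,\qquad v_y|\theta_y-\theta_{y'}|\lesssim E_y.
\end{equation}
For the second inequality, use $|g_y||\theta_y-\theta_{y'}|\le2|g_y-g_{y'}|$.

Let $G_{zy}=e^{-sd(z,y)}$. Lemma \ref{green} and Harnack's inequality yield
\begin{equation}\label{schur}
 \sum_{y\in Y}G_{zy}h(y)\lesssim h(z).
\end{equation}
By Schur's test, $G$ is bounded on $\ell^2(Y)$.

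A \emph{chain} is a finite sequence of distinct points of $Y$ with consecutive distances less than $2$. Call $z,y\in Y$ \emph{linked} if $U_4([z,y])\subseteq\Omega$. In that case, they are joined by a chain in $U_1([z,y])$. Set
\[
 T(z)=\{y\text{ linked to }z\mid|g_y|\le2|g_y-g_z|\},\qquad
 \mu_z=\sum_{y\in T(z)}G_{zy}v_y.
\]
For $y\in T(z)$, \eqref{step} gives $v_y\lesssim h(y)\sum E_{z'}/h(z')$, where $z'$ runs through such a chain. For these points, $G_{zy}\le e^{2s}G_{zz'}G_{z'y}$. By \eqref{schur},
\[
 \mu_z\lesssim\sum_{z'\in Y}G_{zz'}\frac{E_{z'}}{h(z')}\sum_{y\in Y}G_{z'y}h(y)
 \lesssim\sum_{z'\in Y}G_{zz'}E_{z'}.
\]
Therefore $\sum\mu_z^2\lesssim\E$. If $v_y>0$, define $\nu_y\ge0$ by
\[
 \nu_y^2=\frac1{v_y}\sum_{z\colon y\in T(z)}G_{zy}\mu_z.
\]
Then
\begin{equation}\label{nu}
 \sum\nu_y^2v_y^2=\sum\mu_z^2\lesssim\E.
\end{equation}
If $y\in T(z)$ and $v_y>0$, then $G_{zy}^{2/3}\le\nu_y^{2/3}(G_{zy}v_y/\mu_z)^{1/3}$. For any set $P$ of such points, H\"older's inequality gives
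\begin{equation}\label{holder}
 \sum_{y\in P}\nu_y\ge\Big(\sum_{y\in P}G_{zy}^{2/3}\Big)^{3/2}.
\end{equation}

\subsection{The function $\psi$}
Put $\varrho_y=\eta(\sqrt\ve+E_y/v_y+\nu_y)$ if $v_y>0$, and $\varrho_y=1$ otherwise. Define
\[
 \varrho=\frac1\rho\Big(1_{X_0}+\sum_{y\in Y}\varrho_y1_{B_2(y)}\Big),\qquad
 \psi(p)=\min\Big\{1,\inf_\sigma\int_\sigma\varrho\Big\},
\]
where $\sigma$ runs through the rectifiable curves from $p$ to $\{x\ge2\}$. Then $\psi$ is locally Lipschitz, vanishes on $\{x\ge2\}$, and satisfies $|\nabla\psi|\le\varrho$ almost everywhere. Since
\[
 \int_\Omega\varrho^2|u|^2\lesssim\int_{X_0}|u|^2+\sum\varrho_y^2v_y^2,
\]
estimate \eqref{cap} follows from \eqref{near} and \eqref{nu}.

It remains to show that $\int_\sigma\varrho\ge1$ for every curve $\sigma$ in $\{x\le2\}$ from $\{x=1\}$ to $\{x=2\}$. Such a curve has length at least $\rho$. This settles the case where it meets $B_{r_0}(o)$. It also shows that $\int_\sigma\varrho\ge\sum\varrho_y$, summed over all $y$ for which $\sigma$ meets $B_1(y)$.

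Suppose then that $\sigma$ avoids $B_{r_0}(o)$ and that $\int_\sigma\varrho<1$. By Lemma \ref{cone}(1), there is a chain in $U_1(\sigma)$ whose ends are within distance $1$ of the ends of $\sigma$. By Lemma \ref{cone}(2), the ends of the chain subtend an angle at least $\alpha/2$ at $o$, if $\eta$ is small. Along the chain, $v_y>0$ and
\begin{equation}\label{short}
 \sum\big(\sqrt\ve+E_y/v_y+\nu_y\big)<1/\eta.
\end{equation}
We will show that the angle is $\lesssim\eta$, which is a contradiction for small $\eta$.

\subsection{Estimating the angle}
By \eqref{step} and \eqref{short}, the total variation of $\theta_y$ along the chain is $\lesssim1/\eta$. Hence we can cut the chain into $\lesssim1/\eta$ consecutive \emph{blocks}, on each of which $\theta_y$ stays within $1/4$ of its value at the first point. Fix a block, and call this value $\theta$. It suffices to show that the block, together with the next point of the chain if there is one, has angular diameter $\lesssim\eta^2$.

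Let $\hat y$ be the projection of $y$ onto the closed ball $\bar B_R(o)$, and let $\tau_y=e^{-ad(y,\hat y)}\le1$. For consecutive points, Section \ref{comp} gives $d(\hat y,\hat y')\le30\tau_y$. Cut the block into consecutive \emph{pieces}, ending a piece as soon as the sum of its $\tau_y$ is at least $1$. Call such a piece \emph{complete}. Only the last piece may fail to be complete, and all the sums are less than $2$.

For each piece $P$, choose $z=z(P)\in Z$ within distance $1$ of the projection of its first point. This is possible by Lemma \ref{cone}(1). Then $B_{61}(z)$ contains the projections of all points of $P$ and of the point following $P$. Thus the shadows $S_{z(P)}$ cover the directions in question, and consecutive shadows intersect. The angular diameter is therefore at most
\begin{equation}\label{sum}
 \sum\delta_z,\quad\text{summed over the distinct points $z=z(P)$}.
\end{equation}
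Let $Z_0=\{z\in Z\mid\la\theta_z,\theta\ra\ge1/2\}$. By \eqref{spread}, the points of $Z_0$ contribute at most $4\eta^2$ to \eqref{sum}. The last piece contributes $\lesssim\eta^3$. It remains to consider the set $\mathcal P$ of complete pieces with $z(P)\notin Z_0$.

Let $P\in\mathcal P$, $z=z(P)$, and $y\in P$. Choose $p\in\sigma$ with $d(p,y)<1$. Then $d(z,\hat p)\le62$. By convexity, $[z,y]$ stays within distance $62$ of $[\hat p,p]$, so that $z$ and $y$ are linked, by Lemma \ref{cone}(1). If we had $|g_y-g_z|<|g_y|/2$, then $\la\theta_z,\theta_y\ra\ge\sqrt3/2$, and hence $z\in Z_0$. We conclude that $P\subseteq T(z)$.

Since $d(z,y)\le61+d(y,\hat y)$, we have $G_{zy}^{2/3}\gtrsim\tau_y^{1+2\gamma/3}$. From \eqref{holder}, $\sum_P\tau_y\ge1$, and Jensen's inequality, we get $\sum_P\nu_y\gtrsim|P|^{-\gamma}$. Now \eqref{short} implies
\[
 \sum_{P\in\mathcal P}|P|^{-\gamma}\lesssim1/\eta,\qquad
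 \sqrt\ve\sum_{P\in\mathcal P}|P|\le1/\eta.
\]
By the first inequality, $\mathcal P$ contains $\lesssim1/\eta$ pieces with one point. They contribute $\lesssim\eta^{-1}e^{-ar_0}=\eta^2$ to \eqref{sum}. By both inequalities and H\"older's inequality,
\[
 |\mathcal P|\le\Big(\sum|P|^{-\gamma}\Big)^{1/(1+\gamma)}\Big(\sum|P|\Big)^{\gamma/(1+\gamma)}
 \lesssim\eta^{-1}\ve^{-\beta}.
\]
A piece with more than one point starts outside $\bar B_R(o)$, so that $r(z(P))\ge R-1$. These pieces contribute $\lesssim\eta^{-1}\ve^{-\beta}e^{-aR}=\eta^2$. Thus \eqref{sum} is $\lesssim\eta^2$, and Proposition \ref{cut} is proved.\qed

\section{Counting eigenvalues}\label{count}

By the Margulis lemma, we can fix $\rho=\rho(m)\le1/30$ so that the fundamental group of each component of $\{\inj<30\rho\}$ has virtually nilpotent image in $\Gamma$; see \cite[\S10]{BGS} and \cite{Bo}. Denote the projection $M\to C$ also by $\pi$. The components of $T=\pi^{-1}\{\inj<30\rho\}$ have the same property. By Section \ref{pos}, there is a positive solution $h_0$ on $T$ whose lift to each component of the preimage of $T$ extends to a positive solution on $H$.

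The set $K_0=C\cap\{\inj\ge10\rho\}$ is not empty, since $\Gamma$ is not virtually nilpotent. Let $(o_i)_{i\in I}$ be a maximal $\rho$-separated subset of $K_0$. Then
\begin{equation}\label{net}
 |I|\lesssim\vol U_1(C),
\end{equation}
and we write $I=\{1,\dots,|I|\}$. Put $x_i=d(o_i,\pi(\cdot))/\rho$ and $\Omega_i=\{x_i<3\}$. The sets $\{x_i<10\}$ have bounded overlap. Each of them is identified, by the covering map, with the set $\{x<10\}\subseteq H$ belonging to a lift of $o_i$.

Suppose that we are given locally Lipschitz functions $\psi_i\colon M\to[0,1]$, equal to $1$ on $\{x_i\le1\}$ and to $0$ on $\{x_i\ge2\}$. Define
\[
 \vf_i=\sin(\tfrac\pi2\psi_i)\prod_{j<i}\cos(\tfrac\pi2\psi_j)\quad(i\in I),\qquad
 \vf_0=\prod_{j\in I}\cos(\tfrac\pi2\psi_j).
\]
Then $\sum\vf_j^2=1$ and $\sum|\nabla\vf_j|^2\le3\sum|\nabla\psi_i|^2$. The IMS localization formula gives
\begin{equation}\label{ims}
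 \sum_{j\ge0}Q(\vf_ju)\le Q(u)+3\sum_{i\in I}\int|\nabla\psi_i|^2|u|^2.
\end{equation}
The support of $\vf_i$ lies in $\{x_i\le2\}$, and that of $\vf_0$ in $\pi^{-1}\{\inj\le10\rho\}\subseteq T$. By \eqref{gs}, all terms on the left are non-negative.

\subsection{Operators on functions}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a small $\eta$, and take the weighted balls of Proposition \ref{cut} in all the $\Omega_i$. By \eqref{net}, it suffices to show that $N_A(\lambda_0-\ve)$ is less than their total weight. Otherwise, we apply Lemma \ref{iso} to the forms $\int_B$ on a sufficiently large finite-dimensional subspace of the spectral subspace. We obtain a non-zero $F\in H^1(M,\R^k)$, with components in the spectral subspace, which satisfies \eqref{spread} in each $\Omega_i$. In particular, $Q(F)\le-\ve\|F\|^2$.

Call $i\in I$ \emph{thin} if $\inj(o_i)<13\rho$, and \emph{thick} otherwise. Recall that $\inj$ is $1$-Lipschitz. For thin $i$, we have $\{x_i<10\}\subseteq T$, and we let $h_i=h_0$. For thick $i$, let $h_i$ be the function on $\{x_i<10\}$ given by any positive solution on $H$. The numbers
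\[
 \E_i=\int_{\Omega_i}h_i^2|\nabla(F/h_i)|^2
\]
are finite, by \eqref{gs} applied to $\min\{1,(4-x_i)_+\}F$. Let $\psi_i$ be the functions from Proposition \ref{cut}, and set $\mathcal Q=\sum_{j\ge0}Q(\vf_jF)$. By \eqref{cap} and \eqref{ims},
\begin{equation}\label{one}
 0\le\mathcal Q\le Q(F)+c\eta^2\Big(\sum\E_i+\ve\|F\|^2\Big)<\infty.
\end{equation}

We claim that $\sum\E_i\lesssim\mathcal Q$. Define $\chi_0\ge0$ and, for thick $i$, $\chi_i\ge0$ by
\[
 \chi_0^2=\vf_0^2+\sum_{\inj(o_j)<18\rho}\vf_j^2,\qquad
 \chi_i^2=\sum_{d(o_i,o_j)<5\rho}\vf_j^2.
\]
Then $\chi_0$ is supported in $T$ and equals $1$ on $\Omega_i$ for all thin $i$. For thick $i$, $\chi_i$ is supported in $\{x_i\le7\}$. It equals $1$ on $\Omega_i$, because $\Omega_i\subseteq\pi^{-1}(K_0)$ and $\vf_0$ vanishes there. By \eqref{gs} and bounded overlap,
\[
 \sum\E_i\lesssim Q(\chi_0F)+\sum_{i\text{ thick}}Q(\chi_iF).
\]
If $\chi^2=\sum_{j\in J}\vf_j^2$, then $|\nabla(\chi f)|^2\le\sum_{j\in J}|\nabla(\vf_jf)|^2$ for each component $f$ of $F$. Thus $Q(\chi F)\le\sum_{j\in J}Q(\vf_jF)$. Each index $j$ occurs a bounded number of times, and the claim follows.

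For $\eta=\eta(m,a,s,\Lambda)$ small enough, \eqref{one} now gives
\[
 0\le\mathcal Q/2\le Q(F)+\ve\|F\|^2/2\le-\ve\|F\|^2/2.
\]
This is a contradiction if $\ve>0$. If $\ve=0$, then $Q(F)=0$ and $\E_1=0$. The first equation implies $AF=\lambda_0F$. The second says that $F/h_1$ is constant on $\Omega_1$, and the constant is zero since $\int_BF=0$ for some $B\subseteq\Omega_1$. By unique continuation, $F=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the inequalities of McKean and Cheng, $n^2a^2/4\le\lambda_0\le n^2/4$. Since $s_a(n-s_a)=n^2a^2/4$, condition \eqref{hyp} holds for $V=0$ and any $s>s_a$, with $\Lambda=\Lambda(m,a,s)$. Apply Theorem \ref{C} with $s$ close to $s_a$. For $m=3$, the inequality $2s_a<3a$ is equivalent to $a>12/13$.
\end{proof}

\subsection{Operators on sections}

\begin{proof}[Proof of Theorem \ref{E}]
Let $Q$ be the form of $A-\lambda_0$, and consider Lipschitz sections $u$ with compact support. Take $\psi_i=\min\{1,(2-x_i)_+\}$ in \eqref{ims}. The terms on the left are again non-negative, since passing to an amenable covering does not increase the infimum of the Rayleigh quotients of compactly supported sections \cite[Proposition 4.13]{Po}. With $w=\frac12e^{-ad(\cdot,K_0)}$, Section \ref{comp} gives $\sum|\nabla\psi_i|^2\le cw^2$. Hence $Q(u)\ge-c\|wu\|^2$.

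Now localize with $w$ and $\sqrt{1-w^2}$, and apply this estimate to the second part. For $v=wu$, we obtain
\[
 Q(u)\ge\|\nabla v\|^2-c_1\|v\|^2,\qquad c_1=c_1(m,a,\Lambda).
\]
If $Q(u)\le-\frac\ve2\|u\|^2$, then $v$ has Rayleigh quotient at most $c_1$ for the operator $L=\nabla^*\nabla+\frac\ve2w^{-2}$. Therefore $N_A(\lambda_0-\ve)\le e^{c_1}\tr e^{-L}$.

The scalar heat kernel satisfies $p_1(y,y)\le c/\vol B_1(y)$ \cite{LY}. By the Golden--Thompson inequality and Kato's domination of $e^{-\nabla^*\nabla}$ by $e^{-\Delta}$,
\[
 \tr e^{-L}\le c\rk(E)\int_M\frac{\exp(-\ve w(y)^{-2}/2)}{\vol B_1(y)}\,dy.
\]
The set $U_l(K_0)$ is covered by $c|I|e^{nl}$ balls of radius $1/2$, and the integral of $1/\vol B_1(y)$ over such a ball is at most $1$. So the integral over $M$ is at most
\[
 c|I|\sum_{l\ge0}e^{nl}\exp(-\ve e^{2al})\le c'|I|\ve^{-n/(2a)}.\qedhere
\]
\end{proof}

\section{On wires in hyperbolic manifolds}

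\subsection{Wires}
A \emph{wire} $X$ in $M$ is a pair of piecewise smooth loops with a common base point which generate a free subgroup of rank two in $\Gamma$. We view $X$ and its preimage $\tilde X\subseteq H$ as sets which carry the arc length measure, counted with multiplicity.

\begin{lem}\label{hardy}
Let $D,L\ge1$. Suppose that $X$ has length at most $L$ and that $\tilde X$ has length at most $\nu$ in each ball of radius $D+1$. Then, for $g\in C_c^\infty(H)$,
\[
 \int_{U_D(\tilde X)}g^2\le c(m,D)\,\nu L^2\int_{U_{D+1}(\tilde X)}|\nabla g|^2.
\]
\end{lem}

\begin{proof}
The set $\tilde X$ is parametrized properly by a disjoint union of $4$-regular metric trees with edges of length at most $L$. A bounded subtree with $k$ boundary points, none of them a vertex, has length at most $2kL$. The coarea formula for $f^2$ then gives $\int f^2\le16L^2\int f'^2$ for Lipschitz functions $f$ with compact support on these trees.

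Let $f(y)$ be the mean of $g$ with respect to the weight $(1-d(y,\cdot))_+$, and let $e(y)=\int_{B_{D+1}(y)}|\nabla g|^2$. By the Poincar\'e inequality, $|\nabla f|^2\le ce$ and $\int_{B_{D+1}(y)}g^2\le c(f(y)^2+e(y))$. Integrate the latter over $y\in\tilde X$, and use the inequality on the trees. The assertion follows, since each point of $U_D(\tilde X)$ lies in $B_{D+1}(y)$ for a set of $y\in\tilde X$ of length at least $1$.
\end{proof}

\subsection{The model}\label{model}
Let $S=\Gamma\backslash H^2_\R$ be a closed oriented hyperbolic surface. Extend the action to $H=H^m_\R$, trivially in the normal directions, and let $M=\Gamma\backslash H$. The critical exponent of $\Gamma$ is $1\le n/2$, and hence the spectrum of $M$ starts at $n^2/4$ \cite{Su}. We have
\[
 M\setminus S=(0,\infty)\times\Sigma,\qquad\Sigma=S\times S^{m-3},
\]
with the metric $dr^2+\cosh^2(r)g_S+\sinh^2(r)g_{S^{m-3}}$. The distance $d$ between points $(r,x,v)$ and $(r',x',v')$ of $H$ is given by
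\[
 \cosh d=\cosh(r-r')+\cosh r\cosh r'(\cosh d(x,x')-1)+\tfrac12\sinh r\sinh r'|v-v'|^2.
\]
Let $\bar d=d_S(x,x')+|v-v'|$ denote the distance of the $\Sigma$-components. For $r,r'\ge1$, we get
\begin{equation}\label{dist}
 e^{d_M(p,p')}\asymp e^{|r-r'|}+e^{r+r'}\bar d(p,p')^2.
\end{equation}
Let $s>1$, fix a lift $\tilde p$ of $p$, and let $y$ run through all lifts of $p'$ except for one nearest to $\tilde p$. Their $H^2_\R$-components have distance at least $\inj(S)$ from that of $\tilde p$. Since the Poincar\'e series of $\Gamma$ on $H^2_\R$ converges at $s$,
\begin{equation}\label{lifts}
 \sum_ye^{-sd(\tilde p,y)}\le c(S,s)e^{-s(r+r')}.
\end{equation}

\begin{lem}\label{pack}
For $m\ge4$ and small $\delta$, there are $\asymp\delta^{1-n}$ wires in $\Sigma$ with mutual distances $\gtrsim\delta$. In any ball of radius $t>0$, each of them has length $\lesssim t$. For $t\ge\delta$, their union has length $\lesssim t^n\delta^{1-n}$ in such a ball.
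\end{lem}

\begin{proof}
The surface $S$ contains a $\pi_1$-injective copy of the one-holed torus $\{x\in(\R/6\Z)^2\mid\min(|x_1|,|x_2|)<2\}$. Use a chart $\R^{m-3}$ of $S^{m-3}$. For each $(u,v)\in\delta\Z\times\delta\Z^{m-3}$ in the unit cube, take the circles
\[
 \{x_2=u\}\times\{v\}\quad\text{and}\quad\{x_1=u\}\times\{v+\delta e_1/2\},
\]
and join them by the segment over $(u,u)$. This defines a wire. In these coordinates, distinct wires are at least $\delta/2$ apart, and a ball of radius $t\ge\delta$ meets $\lesssim(t/\delta)^{n-1}$ of them.
\end{proof}

\subsection{Potential wells along wires}

\begin{prop}\label{well}
Let $s>\max\{n,3\}/2$, $0<\vartheta<(2s-3)/(2s-1)$, and $\eta>0$. Then there is a smooth function $P$ on $M$ with
\[
 0\le P\le(s-n/2)^2+\eta,\qquad|\nabla P|\le\eta,
\]
such that $A=\Delta+s(s-n)-P$ satisfies $A_H\ge0$ and $N_A(-\ve_l)\ge l$ for a sequence $\ve_l\downarrow0$. If $m\ge4$, then also $N_A(-\ve_l)\ge c\,\ve_l^{-(m-2)\vartheta/2}$ for some $c>0$.
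\end{prop}

\begin{proof}
Write $A_0=\Delta+s(s-n)$. Implied constants may depend on $M,s,\vartheta$. They depend on the large parameter $D$ only where indicated.

\emph{1) The profile.}
Let $k_0$ be the positive radial function on $H$ with $\Delta k_0=\frac{n^2}4k_0$ and $k_0(0)=1$, and let $k_1$ be the Green function of $A_0$. The functions $\alpha_i=-k_i'/k_i$ tend to $n/2$ and $s$, respectively. For any radial $k>0$ and $\alpha=-k'/k$,
\[
 \Delta k/k=\alpha'-\alpha^2+n\alpha\coth t.
\]
In particular, $\alpha_i'\to0$. Let $\chi(t)=\chi_1(t/D)$, where $\chi_1$ is smooth and non-decreasing, $0$ on $[0,1/2]$, and $1$ on $[1,\infty)$. Define $k$ by $k(0)=1$ and $\alpha=(1-\chi)\alpha_0+\chi\alpha_1$. Then $A_0k=P_0k$, where
\[
 P_0=(1-\chi)(s-n/2)^2+\chi'(\alpha_1-\alpha_0)+\chi(1-\chi)(\alpha_1-\alpha_0)^2.
\]
Thus $P_0$ vanishes on $[D,\infty)$. As $D\to\infty$, we have $0\le P_0\le(s-n/2)^2+o(1)$ and $\max|P_0'|=o(1)$. Moreover, $k\lesssim_De^{-st}$ and $|\alpha|\lesssim1$. Since $n/2\ge1$, we also have
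\begin{equation}\label{decay}
 k(t+u)\lesssim e^{-3u/4}k(t)\quad\text{for $t,u\ge0$}.
\end{equation}

\emph{2) The wires.}
Let $r_1<r_2<\cdots$ be large and rapidly increasing, and put $L_l=e^{r_l}$. For $m\ge4$, place the wires of Lemma \ref{pack} with $\delta=\delta_l=L_l^{-\vartheta}$ at the level $r=r_l$. For $m=3$, place one fixed wire of $\Sigma$ at each level. Let $N_l$ be the number of wires at level $l$, and set
\[
 b_l=(L_l/N_l)^{1/2},\qquad\iota_l=N_l^{1/2}L_l^{3/2-s}.
\]
Since $n-1<2s-1$, we have $(n-1)\vartheta<2s-3$. Hence $\iota_l\to0$ as $r_l\to\infty$.

Enumerate all the wires as $X_j$. For $X_j$ at level $l$, define functions on $M$ by
\[
 h_j(p)=b_l\int_{\tilde X_j}k(d(\tilde p,y))\,dy,\qquad\mu_j=A_0h_j.
\]
Then $0\le\mu_j\le h_j\max P_0$, and $\mu_j$ vanishes outside $U_D(X_j)$. The tubes $T_j=U_{D+1}(X_j)$ are pairwise disjoint. By \eqref{dist}, \eqref{lifts}, and Lemma \ref{pack}, we have $h_j\asymp_Db_l$ on $T_j$. Also on $T_j$, the sum of the $h_i$ with $i\ne j$ and $X_i$ at level $l'$ is
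\begin{align*}
 &\lesssim_Db_l(L_l\delta_l)^{1-2s}&&\text{if $l'=l$},\\
 &\lesssim_Db_{l'}N_{l'}L_{l'}(L_l/L_{l'})^s=L_l^s\,\iota_{l'}&&\text{if $l'>l$},\\
 &\lesssim_Db_{l'}N_{l'}L_{l'}(L_{l'}/L_l)^s=b_{l'}N_{l'}L_{l'}^{1+s}\,\iota_l\,b_lL_l^{-2}&&\text{if $l'<l$}.
\end{align*}
For the first line, sum over dyadic annuli in $\Sigma$ and use $2s>n$. Note that $(1-\vartheta)(2s-1)>2$. Given $0<\tau<1$, put $\tau_j=\tau L_l^{-2}$. We can then choose the $r_l$ successively so large that $\sum\iota_l<\infty$ and
\begin{equation}\label{dom}
 \sum_{i\ne j}h_i\le\frac{\tau_j}8h_j\quad\text{on $T_j$, for all $j$}.
\end{equation}
The sum $h=\sum h_j$ converges locally uniformly and solves $A_0h=\sum\mu_j$, so it is smooth. Define
\[
 P=\sum_j(1+\tau_j)\mu_j/h.
\]
The asserted bounds on the values of $P$ hold for large $D$ and $r_1$.

\emph{3) Positivity on $H$.}
We have $Ah=-\sum\tau_j\mu_j$. For $g\in C_c^\infty(H)$, this gives
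\[
 \la A_H(hg),hg\ra=\int h^2|\nabla g|^2-\sum_j\tau_j\int\mu_jhg^2.
\]
Since $h\asymp_Db_l$ on $T_j$, Lemma \ref{hardy} yields $\int\mu_jhg^2\lesssim_DL_l^2\int_{\tilde T_j}h^2|\nabla g|^2$. The constant does not depend on $\tau$. Hence $A_H\ge0$ if $\tau$ is small in terms of $D$.

\emph{4) Eigenvalues on $M$.}
Since $2s>n$, the $h_j$ are square-integrable. Thus they lie in the domain of $A_0$. Let $f=\sum t_jh_j$ be a non-trivial combination over the wires of level at most $l$. The matrix $G_{ij}=\int\mu_ih_j$ is symmetric with non-negative entries. By \eqref{dom}, $d_j=\int\mu_jh\le(1+\tau_j/8)G_{jj}$ and
\[
 \mathcal G=\la A_0f,f\ra\ge\sum t_j^2(1-\tau_j/8)G_{jj}
 \ge\Big(1+\frac\tau{2L_l^2}\Big)\sum\frac{t_j^2d_j}{1+\tau_j}>0.
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
 \mathcal G^2=\Big(\sum t_j\int\mu_jf\Big)^2\le\sum\frac{t_j^2d_j}{1+\tau_j}\cdot\int Pf^2.
\]
Since $A_0\ge(s-n/2)^2$ on $M$, we conclude that
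\[
 \la Af,f\ra=\mathcal G-\int Pf^2\le-\frac\tau{2L_l^2}\mathcal G\le-\ve_l\|f\|^2,
 \qquad\ve_l=\frac{\tau(s-n/2)^2}{2L_l^2}.
\]
Therefore $N_A(-\ve_l)\ge N_1+\dots+N_l$, which gives both lower bounds.

\emph{5) The gradient.}
It suffices to consider $p\in T_j$, with $X_j$ at level $l$. Let $\mathbb E$ denote the mean over the points $y$ of all lifted wires, with the density $b_{l'}k(d)/h(p)$ at level $l'$, where $d=d(\tilde p,y)$. Then $\mu_j/h=\mathbb EP_0(d)$ at $p$. Differentiating, and writing $d_0=d_M(p,X_j)$, we get
\[
 |\nabla(\mu_j/h)|\le\max|P_0'|+2\sup|\alpha|\cdot\mathbb E|P_0(d)-P_0(d_0)|.
\]
By \eqref{dom} and \eqref{lifts}, the other wires and the non-nearest lifts of points of $X_j$ have total mass at most $\tau_j+c_DL_l^{1-2s}$. This is arbitrarily small for large $r_1$.

For the nearest lifts, $d=d_M(p,y)$. Let $t^2=e^{d_0-r(p)-r_l}$, which is small. By \eqref{dist}, $d\le d_0+u$ implies $\bar d(p,y)\lesssim te^{u/2}$. So this part of $X_j$ has length $\lesssim L_lte^{u/2}$. Conversely, the points of $X_j$ within $\bar d$-distance $t$ of a point nearest to $p$ have length $\gtrsim L_lt$, and they satisfy $d-d_0\lesssim1$. With \eqref{decay} and $|\alpha|\lesssim1$, we obtain
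\[
 \int_{X_j}(d-d_0)k(d)\lesssim L_ltk(d_0)\lesssim\int_{X_j}k(d).
\]
Hence the nearest lifts contribute $\lesssim\max|P_0'|$, with a constant independent of $D$. Choosing first $D$ and then $r_1$ large, we get $|\nabla P|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Choose $n/2<s'<s$ with $\kappa<\kappa(1,s')$. Apply Proposition \ref{well} with $s'$ and with $(m-2)\vartheta/2>\kappa$. Since $\lambda_0\ge0$, we have $N_A(\lambda_0-\ve)\ge N_A(-\ve)$ and $V-\lambda_0\le s'(s'-n)<s(s-n)$.
\end{proof}

The same argument shows that, for $m=3$ and $a=1$, the condition $2s\le3$ in the last assertion of Theorem \ref{C} is optimal.

\subsection{From potentials to metrics}

\begin{proof}[Proof of Theorem \ref{B}]
In both cases, we can choose $s$ with $\max\{n,3\}/2<s<s_a$. For $m\ge4$, we choose $s$ and $\vartheta$ so that $(m-2)\vartheta/2>\kappa$. Put $\lambda=s(n-s)>n^2a^2/4$. Let $P$ and $A=\Delta-\lambda-P$ be as in Proposition \ref{well}, and consider the equation
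\begin{equation}\label{yam}
 Aw+\lambda w^{(m+2)/(m-2)}=0.
\end{equation}
The constant $1$ is a subsolution, and the constant $(1+\sup P/\lambda)^{(m-2)/4}$ is a supersolution. Monotone iteration on an exhaustion of $M$ gives a smooth solution with
\[
 1\le w^{4/(m-2)}\le(n^2/4+\eta)/\lambda.
\]

We claim that $\nabla w$ and $\nabla^2w$ tend to zero uniformly as $\eta\to0$. Take any sequence $\eta\to0$ and any sequence of points, lift to $H$, and move the points to a fixed origin. Along a subsequence, $P$ converges locally uniformly to a constant $P_\infty$. By the Schauder estimates, we may assume that $w$ converges in $C^2_{\rm loc}$ to a bounded solution $w_\infty\ge1$ of the limit equation. The Omori--Yau maximum principle gives
\[
 \lambda(\sup w_\infty)^{4/(m-2)}\le\lambda+P_\infty\le\lambda(\inf w_\infty)^{4/(m-2)}.
\]
So $w_\infty$ is constant, which proves the claim.

Let $g'$ be $w^{4/(m-2)}$ times the hyperbolic metric. By the claim, its sectional curvature lies between $-1-o(1)$ and $-4\lambda/n^2+o(1)$. For small $\eta$, a constant multiple of $g'$ therefore satisfies $-1\le K\le-a^2$. The two metrics are bi-Lipschitz equivalent. Hence the orbits of $\Gamma$ remain quasi-convex, and $(M,g')$ is convex cocompact. By \eqref{yam},
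\[
 \int\big(|\nabla f|_{g'}^2-\lambda f^2\big)\,d\!\vol_{g'}=\la A(wf),wf\ra
\]
for compactly supported $f$, both on $M$ and on $H$. It follows that $\lambda_0(H,g')\ge\lambda$. It also follows that the counting function of $g'$ satisfies $N(\lambda-c\ve)\ge N_A(-\ve)$ for some $c>0$ and all $\ve>0$. This proves the assertions for $g'$, and they are invariant under scaling.
\end{proof}

\section{On ends with a slow direction}

We prove Theorem \ref{D}(2). The case $a=1$ follows from part (1) with large $s$. So let $a<a'<1$ and $0<\eta<1/4$. We change the metric of Section \ref{model} so that wires at the level $r=R$ can be as short as about $e^{a'R}$. A horseshoe provides many such wires.

\subsection{A horseshoe}
Let $q=m-3\ge1$, and let $\sigma<1/2$ be close to $1/2$. For each letter $\alpha$ of an alphabet with $2^q$ letters, choose a closed interval $I_\alpha\subset(0,1)$ of length $\sigma^q$ and a closed cube $J_\alpha\subset(0,1)^q$ of side $\sigma$. We take the intervals pairwise disjoint, and likewise the cubes. Let
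\[
 f_\alpha\colon I_\alpha\times[0,1]^q\to[0,1]\times J_\alpha
\]
be the affine bijection with positive diagonal linear part. The invariant set of these maps is coded by the bi-infinite sequences of letters. Points whose sequences agree at the positions $-k,\dots,k$ have distance $\lesssim\sigma^k$. Conversely, for some $c>0$, points at distance less than $c\sigma^{qj}$ have sequences which agree at $(m-2)j$ consecutive positions, namely $j$ in the future and $qj$ in the past.

Embed a flow box $[0,1]\times[0,1]^{m-2}$ in $\Sigma$. For each $\alpha$, connect $\{1\}\times I_\alpha\times[0,1]^q$ to $\{0\}\times[0,1]\times J_\alpha$ by a tube. Since $\dim\Sigma\ge3$, the tubes can be chosen embedded and disjoint, and so that they represent a basis of a free subgroup of $\Gamma$. Since $\Sigma$ is orientable, the flow extends through the tubes with transition maps $f_\alpha$. Extend its generator to a smooth vector field $Z$ on $\Sigma$. Let $\mathcal K$ be the compact union of the orbits which stay in the box and the tubes.

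\subsection{The metric}
Choose a smooth $\chi\colon\Sigma\to[0,1]$, supported in $\{Z\ne0\}$ and equal to $1$ near $\mathcal K$. For large $r_*$, choose a smooth function $\phi(r)$ which vanishes for $r\le r_*$ and satisfies $0\le\phi'\le1-a'$, $|\phi''|\le1/r_*$, and $\phi'=1-a'$ for large $r$. Multiply lengths in the direction of $Z$ by $e^{-\chi\phi}$, and keep the metric on its orthogonal complement.

To compute the curvature near the support of $\chi$, take local frames $E_1,\dots,E_n$ of $\Sigma$ which are orthonormal for $e^{-2r}$ times the old metric, with $E_1$ proportional to $Z$. They can be chosen to depend smoothly on $e^{-2r}\in[0,1)$. Then
\[
 e_0=\partial_r,\qquad e_1=e^{\chi\phi-r}E_1,\qquad e_i=e^{-r}E_i\quad(i\ge2)
\]
is orthonormal for the new metric. Put $b=1-\chi\phi'\in[a',1]$. We have
\[
 [e_0,e_1]=-be_1,\qquad[e_0,e_i]=-e_i\quad(i\ge2),\qquad[e_i,e_j]=0\quad(i,j\ge1),
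\]
up to terms whose coefficients in this frame, together with their derivatives along the frame, are $O(re^{-a'r})$. The derivatives of $b$ along the frame tend to zero as $r_*\to\infty$. Hence the curvature tensor is uniformly close to that of $dr^2+e^{2br}dt^2+e^{2r}|dy|^2$ with constant $b$, whose sectional curvature lies in $[-1,-b^2]$.

For large $r_*$, a rescaling of the new metric by a factor close to $1$ thus satisfies $-1\le K\le-a^2$. We suppress this rescaling, which does not affect the assertion. The metric is complete and $S$ is still totally geodesic, so $M$ is convex cocompact.

\subsection{The wires}
For large $j$, define $R$ by $\sigma^{qj}=e^{-(1-2\eta)R}$. Let $k=2(m-2)j$, so that $\sigma^k\le e^{-R}$. Fix two letters $\alpha\ne\alpha'$. For a word $u$ of length $2k+1$, consider the closed orbits with the periodic codes $u\alpha$ and $u\alpha'$. At the middle of $u$, they meet the cross section at points of distance $\lesssim e^{-R}$. Join these points by a segment, and place the result $X_u$ at the level $r=R$. Distinct positive words of equal length do not commute in a free group, so $X_u$ is a wire. It consists of $\lesssim R$ passages through the box and the tubes, and of a segment of bounded length. Therefore Lemma \ref{hardy} applies with $D=1$, $L\lesssim Re^{a'R}$, and $\nu\lesssim R$.

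Say that $u$ and $u'$ \emph{conflict} if one of the two periodic codes of $u$ shares a subword of length $(m-2)j$ with one of those of $u'$. Each $u$ conflicts with a proportion $\lesssim j^22^{-q(m-2)j}$ of all words. If $\sigma$ is close enough to $1/2$ and $j$ is large, we can therefore select at least
\begin{equation}\label{many}
 e^{(m-2)(1-3\eta)R}
\end{equation}
words without conflicts between distinct ones.

For large $j$, the selected wires are at least $\eta R$ apart in $M$. Indeed, a curve of length at most $\eta R+O(1)$ between closed orbits of two of them stays in $\{r\ge(1-\eta)R-O(1)\}$. Its projection to $\Sigma$ is exponentially short, so it lies in one of finitely many fixed flow boxes covering $\mathcal K$. On such a box, the projection along the flow to the cross section is constant along $Z$. Hence its differential has norm $\lesssim e^{-r}$ in the new metric. The two orbits would then meet the cross section at distance $\lesssim Re^{-(1-\eta)R}=o(\sigma^{qj})$, which gives a conflict.

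Let $X$ be the union of the selected wires for all sufficiently large powers $j$ of $2$. Then each wire at a level $R$ has distance at least $\eta R$ from all other wires.

\subsection{The potential}
Average $d(\cdot,\tilde X)$ in $H$ against a smooth bump function of the distance. This gives a smooth function $d_*$ on $M$ such that $d_*-d(\cdot,X)$, $\nabla d_*$, and $\Delta d_*$ are bounded. Choose $s>m+2/\eta$, and set $h=e^{-sd_*}$. For each selected wire $X_u$ at level $R$, let $\tau_u=\tau R^{-3}e^{-2a'R}$. Let $\zeta_u\colon M\to[0,1]$ be smooth, equal to $1$ on $U_{1/2}(X_u)$, and supported in $U_1(X_u)$. The potential
\[
 V=-\Delta h/h-\sum\tau_u\zeta_u
\]
is smooth and bounded. On $M$ as well as on $H$,
\[
 \la A(hg),hg\ra=\int h^2\Big(|\nabla g|^2-\sum\tau_u\zeta_ug^2\Big).
\]
Since $h\asymp1$ on $U_2(X)$, Lemma \ref{hardy} gives $A_H\ge0$ for small $\tau>0$.

The functions $g_u=\min\{1,(\eta R/2-d(\cdot,X_u))_+\}$ are non-zero on pairwise disjoint sets. With $v_u=\vol U_{1/2}(X_u)$, volume comparison gives $\vol U_t(X_u)\lesssim e^{mt}v_u$. Therefore
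\[
 \|hg_u\|^2\lesssim v_u,\qquad
 \int h^2\zeta_ug_u^2\gtrsim v_u,\qquad
 \int h^2|\nabla g_u|^2\lesssim e^{-(2s-m)\eta R/2}v_u=o(\tau_u)v_u.
\]
For large $R$, the functions $hg_u$ thus have Rayleigh quotients at most $-\ve$, where $\ve=cR^{-3}e^{-2a'R}$. Since $\lambda_0\ge0$, \eqref{many} yields
\[
 N_A(\lambda_0-\ve)\ge e^{(m-2)(1-3\eta)R}.
\]
Choosing $a'$ and $\eta$ with $(m-2)(1-3\eta)/(2a')>\kappa$ completes the proof of Theorem \ref{D}.\qed

\begin{thebibliography}{BMM}

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov, and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[BMM]{BMM} W. Ballmann, H. Matthiesen, and S. Mondal, \emph{Small eigenvalues of surfaces of finite type}, Compos. Math. 153 (2017).

\bibitem[BMP]{BMP} W. Ballmann, H. Matthiesen, and P. Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. 288 (2018).

\bibitem[BP1]{BP1} W. Ballmann and P. Polymerakis, \emph{Small eigenvalues of Schr\"odinger operators over geometrically finite manifolds}, arXiv:2106.13437.

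\bibitem[BP2]{BP2} W. Ballmann and P. Polymerakis, \emph{Small eigenvalues of negatively curved manifolds with finite volume}, arXiv:2610.34337.

\bibitem[Ba]{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998).

\bibitem[Bo]{Bo} B. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).

\bibitem[Br]{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981).

\bibitem[BCD]{BCD} P. Buser, B. Colbois, and J. Dodziuk, \emph{Tubes and eigenvalues for negatively curved manifolds}, J. Geom. Anal. 3 (1993).

\bibitem[FS]{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[Fo]{Fo} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).

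\bibitem[GLN]{GLN} R. Gross, G. Lachman, and A. Nachmias, \emph{A sharp lower bound on the small eigenvalues of surfaces}, arXiv:2407.21780.

\bibitem[Ha]{Ha} U. Hamenst\"adt, \emph{Small eigenvalues of geometrically finite manifolds}, J. Geom. Anal. 14 (2004).

\bibitem[LP]{LP} P. Lax and R. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982).

\bibitem[LOT]{LOT} J. R. Lee, S. Oveis Gharan, and L. Trevisan, \emph{Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM 61 (2014).

\bibitem[Li]{Li} J. Li, \emph{Finiteness of small eigenvalues of geometrically finite rank one locally symmetric manifolds}, arXiv:1811.06357.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[Po]{Po} P. Polymerakis, \emph{On the spectrum of differential operators under Riemannian coverings}, J. Geom. Anal. 30 (2020).

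\bibitem[Su]{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).

\end{thebibliography}
\end{document}
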